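\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}_\infty}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Riesz transforms for Schr\"odinger systems]{Riesz transforms for Schr\"odinger systems with reverse H\"older potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Shen and of Auscher and Ben Ali, a reverse H\"older condition of order $q$ on a scalar potential makes the first order Riesz transforms of $L=-\Delta+V$ bounded on $L^p$ for $1<p\leq 2q$. We extend this to matrix potentials, with no smoothness, no sign condition on the entries and no comparability of the eigenvalues. If $V$ lies in the matrix reverse H\"older class of order $q>1$ and in the matrix $A_\infty$ class, then $\|L^{1/2}u\|_p\simeq\|\nabla u\|_p+\|V^{1/2}u\|_p$ for $1<p\leq2q$. Second order estimates are proved under a stronger condition. We also show that the exponent $2q$ is sharp even for the gradient, that the $A_\infty$ condition cannot be omitted even for polynomials, and that the second order estimates can fail for every $p$ under the first order hypotheses.
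\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $V$ be a locally integrable function on $\RR^d$ with values in the non-negative Hermitian $m\times m$ matrices, and let
\[
L=-\Delta+V
\]
act on $\CC^m$-valued functions. The $L^p$ theory of the coupled systems $Lu=f$ and $Lu=\nabla\cdot f$ rests on bounds for the first order Riesz transforms $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$, and for those of second order, $\nabla^2L^{-1}$ and $VL^{-1}$.

When $m=1$ the usual assumption is $V\in RH_q$, which means that
\[
\Big(\fint_BV^q\Big)^{1/q}\leq CV_B
\]
for all balls $B$. Here and below, $f_B=\fint_Bf$ is the mean of $f$ over $B$. For $d\geq3$ and $q\geq d/2$, Shen \cite{Sh1} proved that the second order transforms are bounded on $L^p$ for $1<p\leq q$, and the first order ones for $1<p\leq2q$. For $\nabla L^{-1/2}$ he obtained a larger range, which includes every finite $p>1$ when $q\geq d$. Auscher and Ben Ali \cite{AB} extended the ranges $p\leq q$ and $p\leq2q$ to all $d$ and all $q>1$, and proved the reverse inequalities for $L^{1/2}$.

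For $1<p\leq2$ the first order transforms are bounded without further assumptions, also for systems, by a theorem of Sikora \cite{Si}. Recent quantitative results for scalar operators in this range can be found in \cite{Dz} and \cite{Ou}. Beyond $p=2$ much less is known about systems. Addona, Leone, Lorenzi and Rhandi \cite{ALLR} obtained second order estimates when the eigenvalues of $V$ are comparable, the least one is in $RH_q$ and the off-diagonal entries are non-positive. Kunze, Lorenzi, Maichine and Rhandi \cite{KLMR} allow eigenvalues of different sizes, but they require a locally Lipschitz potential with $(\nabla V)V^{-\gamma}$ bounded for some $\gamma<1/2$. Systems with a magnetic field are treated in \cite{ALLOR}, where $V^\alpha L^{-\alpha}$ is estimated for $1<p\leq2$ and $\alpha\leq1/p$ under structural hypotheses on $V$.

There are, however, matrix versions of the reverse H\"older condition that ask for neither smoothness nor comparability. We assume throughout that $V_B$ is positive definite for every ball $B$. Following Davey and Isralowitz \cite{DI}, we write $V\in\B_q$ if
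\begin{equation}\label{eq-Bq}
\Big(\fint_B\la V\xi,\xi\ra^q\Big)^{1/q}\leq C\la V_B\xi,\xi\ra\qquad\text{for all $B$ and all $\xi\in\CC^m$},
\end{equation}
with the usual change when $q=\infty$. Following Dall'Ara \cite{Da}, we write $V\in\A$ if there is $\delta>0$ such that
\begin{equation}\label{eq-Ainf}
|\{x\in B: V(x)\geq\delta V_B\}|\geq\delta|B|\qquad\text{for all $B$}.
\end{equation}
For scalars \eqref{eq-Bq} implies \eqref{eq-Ainf}, but for matrices it does not. These conditions were introduced to study the decay of fundamental matrices and the discreteness of the spectrum; see also \cite{LPR} for related eigenvalue bounds. To our knowledge it has remained open whether the theorems of Shen and of Auscher and Ben Ali hold for such potentials.

We answer this question here. For $V\in\B_q\cap\A$ and any $q>1$, both first order transforms are bounded for $1<p\leq2q$, and the reverse inequalities hold. The other parts of the scalar theory do not carry over. The gradient gains nothing beyond $2q$, however large $q$ is, and the second order estimates may fail for every $p$. We recover the latter, for $q\geq d/2$, in the smaller class $\B_q^*$ defined by
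\begin{equation}\label{eq-Bstar}
\Big(\fint_B|V\xi|^q\Big)^{1/q}\leq C|V_B\xi|\qquad\text{for all $B$ and all $\xi\in\CC^m$}.
\end{equation}

To see what these conditions allow, take unrelated weights $v_1,\dots,v_m\in RH_q$, put $D=\diag(v_1,\dots,v_m)$, and suppose that
\begin{equation}\label{eq-diag}
C^{-1}D\leq V\leq CD.
\end{equation}
Then \eqref{eq-Bq} follows from Minkowski's inequality. So does \eqref{eq-Ainf} from the scalar theory, since for small $\delta$ we have $v_i\geq\delta(v_i)_B$ outside a subset of $B$ of measure at most $|B|/2m$. The entries $V_{ij}$ may thus be merely measurable and of size $\sqrt{v_iv_j}$. If in addition $|V_{ij}|\leq C\min\{v_i,v_j\}$, then $V\in\B_q^*$. Indeed, $V_BD_B^{-1}$ then has bounded entries and determinant bounded below, so $|D_B\xi|\leq C|V_B\xi|$, while $|V\xi|\leq C|D\xi|$. Comparable eigenvalues correspond to $v_1=\dots=v_m$.

One step of our argument, a local comparison with the Laplacian, resembles the method of Bongioanni, Harboure and Quijano \cite{BHQ}, which builds on \cite{Sh1}. They compare $L$ with $-\Delta$ through the identity $\Gamma-\Gamma_0=-\int\Gamma_0V\Gamma$ for the fundamental solutions, and they control the error by the size of $V$ and the supremum of a solution. They also test on bump functions to find out what regularity of $V$ an estimate forces. A system has one critical radius for each eigenvalue of $V$, and a comparison of all components at once loses the ratio of the extreme eigenvalues. We therefore compare \emph{only one component}, in the direction where the mean of $V$ over the given ball is smallest. The remaining components solve a system of size $m-1$, in which the first one appears as a source of exactly the admissible size. This gives an induction on $m$, with a new direction chosen on each ball.

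Section~\ref{sec-pre} collects the basic facts and the statements. Section~\ref{sec-local} contains the induction, in the form of a local estimate for solutions. The first and second order transforms are treated in Sections~\ref{sec-first} and~\ref{sec-second}. The three counterexamples are in Section~\ref{sec-dig}.

\section{Preliminaries and statement of the main results}\label{sec-pre}

We denote by $M$ the uncentered Hardy--Littlewood maximal operator, by $\mu(A)$ the least eigenvalue of a Hermitian matrix $A$, and we put $\lambda(x)=\mu(V(x))$. Unless otherwise stated, $1<q<\infty$, and constants depend only on $d,m,p,q$ and the constants in \eqref{eq-Bq}, \eqref{eq-Ainf} and, when it is assumed, \eqref{eq-Bstar}.

Recall from \cite[Chapter V]{St} that a scalar weight $w\in RH_q$ is doubling and belongs to $RH_{q+\eps}$ for some $\eps>0$. Moreover, for each $\beta>0$ there is $\delta'>0$ such that
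\begin{equation}\label{eq-small}
|\{x\in B:w(x)<\delta'w_B\}|\leq\beta|B|\qquad\text{for all $B$}.
\end{equation}
All the constants involved are controlled by the $RH_q$ constant of $w$.

\begin{lem}\label{lem-class}
\begin{enumerate}[(a)]
\item We have $\B_q^*\subset\B_q$. A potential in either class belongs to the same class with a slightly larger exponent.
\item If $V\in\B_q\cap\A$, the same is true, with uniform constants, of $V+\eps I$ for $\eps>0$, and of the compression $PVP$ to the range of any constant orthogonal projection $P\neq0$.
\item If $V\in\B_q\cap\A$, then $\lambda\in RH_q$ and $\mu(V_B)\leq C\lambda_B$ for all $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The norm of the Hermitian matrix $V_B^{-1/2}V(x)V_B^{-1/2}$ equals the spectral radius of $V(x)V_B^{-1}$. Hence
\[
\la V(x)\xi,\xi\ra\leq\|V(x)V_B^{-1}\|\,\la V_B\xi,\xi\ra .
\]
Condition \eqref{eq-Bstar}, applied to the columns of $V_B^{-1}$, bounds the $L^q$ mean of $\|VV_B^{-1}\|$ on $B$, and \eqref{eq-Bq} follows. For the second assertion, use the self-improvement of the scalar weights $\la V\xi,\xi\ra$ or $|V\xi|$, which are uniformly in $RH_q$.

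(b) This is immediate from the definitions, since $\delta\leq1$.

(c) Let $e$ be a unit eigenvector of $V_B$ for the eigenvalue $\mu(V_B)$. Since $\lambda\leq\la Ve,e\ra$, we have $(\fint_B\lambda^q)^{1/q}\leq C\mu(V_B)$. On the other hand, \eqref{eq-Ainf} gives $\lambda_B\geq\delta^2\mu(V_B)$.
\end{proof}

We set
\[
\D u=(\nabla u,V^{1/2}u),\qquad \V=\{u\in H^1(\RR^d;\CC^m):V^{1/2}u\in L^2\},
\]
and define $L$ by the closed form $\|\D u\|_2^2$ on $\V$. The operator $L$ is injective, so $L^{1/2}u\mapsto\D u$ extends to an isometry $\RS=\D L^{-1/2}$ on $L^2$. Its components are the two first order transforms. For $u\in C_c^\infty$, the symbol $Lu$ stands for the integrable function $-\Delta u+Vu$. We write $L_\lambda$ for the scalar operator $-\Delta+\lambda$.

\begin{lem}\label{lem-semi}
The following hold for every non-negative $V$.
\begin{enumerate}[(a)]
\item $|e^{-tL}f|\leq e^{-tL_\lambda}|f|\leq e^{t\Delta}|f|$.
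\item If $b\in\V$, then at almost every $x$ with $b(x)=0$,
\[
|L^{1/2}b(x)|\leq C\int\frac{|b(y)|}{|x-y|^{d+1}}\,dy.
\]
\item If $u\in C_c^\infty$, or if $u$ is in the domain of $L$, then
\begin{equation}\label{eq-duh}
|u-e^{-tL}u|\leq\int_0^te^{-sL_\lambda}|Lu|\,ds,
\end{equation}
and, for $1<p<\infty$,
\begin{equation}\label{eq-test}
\|L^{1/2}u\|_p\leq C\|u\|_p+C\int_0^1\big\|e^{s\Delta}|Lu|\big\|_p\frac{ds}{\sqrt s}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the product formula for form sums \cite{Ka}, because $\|e^{-sV(x)}\|=e^{-s\lambda(x)}$. For $b\in\V$ the spectral theorem gives
\begin{equation}\label{eq-sqrt}
L^{1/2}b=\frac1{2\sqrt\pi}\int_0^\infty(b-e^{-tL}b)\frac{dt}{t^{3/2}},
\end{equation}
as an improper integral in $L^2$. Together with (a) this yields (b). If $h\in L^2\cap L^\infty$, then $e^{-sL}h$ is a bounded element of $\V$, and
\[
\frac{d}{ds}\int\la u,e^{-sL}h\ra=-\int\la Lu,e^{-sL}h\ra .
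\]
Integration in $s$, part (a) and duality give \eqref{eq-duh}. To obtain \eqref{eq-test}, insert in \eqref{eq-sqrt} the bound \eqref{eq-duh} for $t\leq1$, and $\|u-e^{-tL}u\|_p\leq2\|u\|_p$ for $t>1$.
\end{proof}

We can now state the results. The first two hold in every dimension and for every size of the system.

\begin{thm}\label{thm-1}
Let $V\in\B_q\cap\A$. Then $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$ are bounded on $L^p$ for $1<p\leq2q$.
\end{thm}

\begin{thm}\label{thm-2}
Let $V\in\B_q\cap\A$ and $1<p<\infty$. Then, for $u\in C_c^\infty(\RR^d;\CC^m)$,
\[
\|L^{1/2}u\|_p\leq C\big(\|\nabla u\|_p+\|V^{1/2}u\|_p\big).
\]
In particular, the two sides are comparable when $1<p\leq2q$.
\end{thm}

For the second order transforms we have the following a priori inequality.

\begin{thm}\label{thm-3}
Let $d\geq3$, $q\geq d/2$ and $V\in\B_q^*\cap\A$. Then, for $1<p\leq q$ and $u\in C_c^\infty(\RR^d;\CC^m)$,
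\[
\|\nabla^2u\|_p+\|Vu\|_p\leq C\|Lu\|_p .
\]
\end{thm}

The constants in \eqref{eq-Bq} and \eqref{eq-Ainf} do not change when $V$ is replaced by $A^*VA$ with $A$ constant and invertible. So the bounds in Theorems~\ref{thm-1} and~\ref{thm-2} are uniform in $A$. If the hypotheses hold with $q=\infty$, all three theorems hold for $1<p<\infty$.

We shall use three known results. The first is \cite[Theorem 5]{Si}. Applied to a self-adjoint operator whose semigroup is dominated as in Lemma~\ref{lem-semi}(a), it states that $\D L^{-1/2}$ is bounded on $L^p$ for $1<p\leq2$ whenever $\D$ is local and $\D L^{-1/2}$ is bounded on $L^2$. Thus $\RS$ is always bounded in that range.

The second is the criterion of Shen \cite{Sh2} and of Auscher and Martell \cite{AM}, in the form given in \cite[Section 5]{AB}. The version with balls follows at once from the one with cubes.

\begin{thm}\label{thm-crit}
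Let $T$ be a bounded linear operator between $L^2$ spaces of vector valued functions on $\RR^d$, and let $p_1>2$. Suppose that
\[
\Big(\fint_B|Tf|^{p_1}\Big)^{1/p_1}\leq C\Big(\fint_{2B}|Tf|^2\Big)^{1/2}+CMf(x)
\]
for every ball $B$, every $x\in B$ and every $f\in L_c^\infty$ supported outside $4B$. Then $T$ is bounded on $L^p$ for $2<p<p_1$, with a bound depending only on $d,p,p_1,C$ and the $L^2$ norm of $T$.
\end{thm}

The third is the weighted mean value inequality of \cite[Section 5]{AB}. If $w\in RH_q$ and $f\geq0$ is subharmonic in a neighbourhood of $\overline{2B}$, then
\begin{equation}\label{eq-mean}
w_B\,\sup_Bf\leq C\fint_{2B}wf .
\end{equation}

\section{Estimates of local solutions}\label{sec-local}

In this section $V\in\B_q\cap\A$, and $V\geq\eps I$ for some $\eps>0$. No constant will depend on $\eps$.

Let $F\in L^2(B)$ take values in the same space as $\D u$. We say that $u$ \emph{solves} $Lu=\D^*F$ \emph{in} $B$ if $u\in H^1(B)$, $V^{1/2}u\in L^2(B)$ and
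\begin{equation}\label{eq-weak}
\int\la\D u,\D\varphi\ra=\int\la F,\D\varphi\ra
\end{equation}
for all $\varphi\in\V$ with compact support in $B$. Our goal is the following estimate.

\begin{prop}\label{prop-local}
Let $2<p<2q$. If $u$ solves $Lu=\D^*F$ in $2B$, then
\begin{equation}\label{eq-local}
\Big(\fint_B|\D u|^p\Big)^{1/p}\leq C\Big(\fint_{2B}|\D u|^2\Big)^{1/2}+C\Big(\fint_{2B}|F|^p\Big)^{1/p}.
\end{equation}
\end{prop}

We first remove the source term, and then record the comparison with the Laplacian in the form we need.

\begin{lem}\label{lem-source}
Suppose that, for a given $V$, inequality \eqref{eq-local} holds with $F=0$ for all balls and all $2<p<2q$. Then it holds for all $F$ in the same range of $p$.
\end{lem}

\begin{proof}
Given $F\in L^2(\RR^d)$, let $z\in\V$ be the unique function satisfying \eqref{eq-weak} for all $\varphi\in\V$. It exists because $V\geq\eps I$. The operator $TF=\D z$ is a contraction on $L^2$. If $F$ vanishes on $4B$, then $Lz=0$ in $2B$, so the hypothesis of Theorem~\ref{thm-crit} holds for every $p_1<2q$. Hence $T$ is bounded on $L^p$ for $2<p<2q$.

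Now let $u$ solve $Lu=\D^*F$ in $2B$, and let $z$ correspond to $F\chi_{2B}$. Both the $L^2$ mean and the $L^p$ mean of $|\D z|$ on $2B$ are bounded by $C(\fint_{2B}|F|^p)^{1/p}$. Since $L(u-z)=0$ in $2B$, the assumption applied to $u-z$ gives \eqref{eq-local}.
\end{proof}

\begin{lem}\label{lem-comp}
Let $p>2$, and let $\phi\in H^1(2B)$ be a bounded scalar function with $\Delta\phi\in L^{p/2}(2B)$. Then
\[
\Big(\fint_B|\nabla\phi|^p\Big)^{2/p}\leq C\fint_{2B}|\nabla\phi|^2+C\sup_{2B}|\phi|\,\Big(\fint_{2B}|\Delta\phi|^{p/2}\Big)^{2/p}.
\]
\end{lem}

\begin{proof}
By scaling we may take $B$ of radius $1$. Let $h$ be harmonic in $2B$ with $\psi=\phi-h\in H_0^1(2B)$. The interior estimates and the Dirichlet principle give
\[
\sup_B|\nabla h|\leq C\|\nabla h\|_{L^2(2B)}\leq C\|\nabla\phi\|_{L^2(2B)}.
\]
By the maximum principle, $|\psi|\leq2\sup_{2B}|\phi|$. Since $\psi$ is the Green potential of $-\Delta\phi$ and $p/2>1$, the Calder\'on--Zygmund estimate on a ball gives $\|\psi\|_{W^{2,p/2}}\leq C\|\Delta\phi\|_{p/2}$. It remains to apply the Gagliardo--Nirenberg inequality \cite{Ni} on $2B$, namely $\|\nabla\psi\|_p^2\leq C\|\psi\|_\infty\|\psi\|_{W^{2,p/2}}$.
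\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-local}]
We use induction on $m$. When $m=1$ the component $u'$ below is zero, and no induction hypothesis is needed.

By Lemma~\ref{lem-source} we may assume $F=0$. A ball can be covered by boundedly many balls centered in it whose radius is $16$ times smaller. So it suffices to prove that, if $Lu=0$ in $16B$, then
\begin{equation}\label{eq-goal}
\Big(\fint_B|\D u|^p\Big)^{1/p}\leq CE,\qquad\text{where}\quad E=\Big(\fint_{16B}|\D u|^2\Big)^{1/2}.
\end{equation}

\emph{Step 1: choice of a direction.} Let $e$ be a unit eigenvector of $V_{4B}$ for its least eigenvalue, and set $v=\la Ve,e\ra$. By \eqref{eq-Bq} and Lemma~\ref{lem-class}(c),
\[
\Big(\fint_{4B}v^q\Big)^{1/q}\leq C\mu(V_{4B})\leq C\lambda_{4B}.
\]
Taking $\varphi=\zeta u$ in \eqref{eq-weak}, with $\zeta\in C_c^\infty(16B)$ real, we find $\Delta|u|^2=2|\D u|^2\geq0$. Thus \eqref{eq-mean} applies to $f=|u|^2$ and $w=\lambda$. Since $\lambda|u|^2\leq|V^{1/2}u|^2$, it gives $\lambda_{4B}\sup_{4B}|u|^2\leq CE^2$. As $p<2q$, we conclude that
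\begin{equation}\label{eq-key}
\Big(\fint_{4B}v^{p/2}\Big)^{1/p}\sup_{4B}|u|\leq CE.
\end{equation}

\emph{Step 2: the other directions.} Let $P$ be the orthogonal projection onto $e^\perp$, and write
\[
u=\phi e+u',\qquad\phi=\la u,e\ra,\qquad u'=Pu.
\]
The potential $V'=PVP$ on $e^\perp$ satisfies $V'\geq\eps I$, and it is in $\B_q\cap\A$ by Lemma~\ref{lem-class}(b). Let $L'$ and $\D'$ be the corresponding operators. Since $|(V')^{1/2}u'|=|V^{1/2}u'|$,
\begin{equation}\label{eq-tri}
|\D'u'|\leq|\D u|+v^{1/2}|\phi|,\qquad|V^{1/2}u|\leq|\D'u'|+v^{1/2}|\phi|.
\end{equation}
Using test functions $\varphi$ with values in $e^\perp$ in the equation for $u$, we get
\[
\int\la\D'u',\D'\varphi\ra=-\int\phi\la Ve,\varphi\ra=\int\la G,(V')^{1/2}\varphi\ra,
\]
where $G=-\phi\,(V')^{-1/2}PVe$. That is, $u'$ solves $L'u'=(\D')^*(0,G)$ in $4B$. For $\xi\in e^\perp$ the Cauchy--Schwarz inequality gives $|\la Ve,\xi\ra|\leq v^{1/2}|(V')^{1/2}\xi|$, and therefore
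\[
|G|\leq v^{1/2}|\phi|.
\]
By \eqref{eq-key}, the $L^p$ mean of $v^{1/2}|\phi|$ on $4B$ is at most $CE$. The induction hypothesis on the ball $2B$ and the two inequalities in \eqref{eq-tri} now yield
\begin{equation}\label{eq-step2}
\Big(\fint_{2B}|\nabla u'|^p\Big)^{1/p}+\Big(\fint_{2B}|V^{1/2}u|^p\Big)^{1/p}\leq CE.
\end{equation}

\emph{Step 3: the chosen direction.} The test functions $\zeta e$ show that $\Delta\phi=\la Vu,e\ra$. Hence $|\Delta\phi|\leq v^{1/2}|V^{1/2}u|$. By Lemma~\ref{lem-comp} and the Cauchy--Schwarz inequality,
\[
\Big(\fint_B|\nabla\phi|^p\Big)^{2/p}\leq CE^2+C\sup_{2B}|u|\Big(\fint_{2B}v^{p/2}\Big)^{1/p}\Big(\fint_{2B}|V^{1/2}u|^p\Big)^{1/p}.
\]
The last term is at most $CE^2$ by \eqref{eq-key} and \eqref{eq-step2}. Together with \eqref{eq-step2}, this proves \eqref{eq-goal}.
\end{proof}

\section{First order Schr\"odinger Riesz transforms}\label{sec-first}

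\subsection{The direct inequalities}
When $f$ vanishes near a ball, the function $L^{-1/2}f$ solves an equation with a bounded source in that ball. This is what allows us to apply Proposition~\ref{prop-local}.

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The range $1<p\leq2$ was recalled in Section~\ref{sec-pre}. By Lemma~\ref{lem-class}(a) it is enough to treat $2<p<2q$.

Suppose first that $V\geq\eps I$. Let $B$ have radius $r$, let $x\in B$, and let $f\in L_c^\infty$ be supported outside $4B$. Put $u=L^{-1/2}f\in\V$. If $\varphi\in\V$ has compact support in $2B$, Lemma~\ref{lem-semi}(b) gives
\begin{align*}
\Big|\int\la\D u,\D\varphi\ra\Big|=\Big|\int\la f,L^{1/2}\varphi\ra\Big|
&\leq C\int_{2B}|\varphi(y)|\int_{(4B)^c}\frac{|f(z)|}{|y-z|^{d+1}}\,dz\,dy\\
&\leq\frac Cr\,Mf(x)\|\varphi\|_1\leq CMf(x)\|\nabla\varphi\|_1.
\end{align*}
By the Hahn--Banach theorem, $u$ solves $Lu=\D^*F$ in $2B$ for some $F$ with $\|F\|_\infty\leq CMf(x)$. Since $\D u=\RS f$, Proposition~\ref{prop-local} with an exponent $p_1\in(p,2q)$ is exactly the hypothesis of Theorem~\ref{thm-crit} for $T=\RS$. Hence $\RS$ is bounded on $L^p$, uniformly in $\eps$.

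In general, we apply this to $V+\eps I$, using Lemma~\ref{lem-class}(b). For $f\in L^2\cap L^p$ we obtain $\|\D(L+\eps)^{-1/2}f\|_p\leq C\|f\|_p$. As $\eps\to0$,
\[
\D(L+\eps)^{-1/2}f=\RS L^{1/2}(L+\eps)^{-1/2}f\longrightarrow\RS f\quad\text{in }L^2,
\]
and Fatou's lemma finishes the proof.
\end{proof}

\subsection{The reverse inequalities}
We adapt the Calder\'on--Zygmund decomposition of \cite{AB}. In the scalar case one subtracts, on each ball, either the mean of $u$ or nothing. Here this choice is made separately in each eigenspace of $V_B$.

\begin{lem}\label{lem-FP}
Let $V\in\A$, let $B$ have radius $r$, and let $u\in C^1(\overline B;\CC^m)$. There is $\xi\in\CC^m$ with $|\xi|\leq|u_B|$ such that
\[
\frac1r\fint_B|u-\xi|+|V_B^{1/2}\xi|\leq C\fint_B|\D u|.
\]
\end{lem}

\begin{proof}
Let $A=\min\{V_B,r^{-2}\}$, in the sense of the functional calculus. At the points $x$ of the set in \eqref{eq-Ainf},
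\[
|A^{1/2}u_B|\leq\delta^{-1/2}|V^{1/2}(x)u(x)|+r^{-1}|u(x)-u_B|.
\]
Averaging over that set and using the Poincar\'e inequality, we get $|A^{1/2}u_B|\leq C\fint_B|\D u|$. Let $\xi$ be the projection of $u_B$ onto the eigenspaces of $V_B$ with eigenvalue at most $r^{-2}$. Then
\[
|A^{1/2}u_B|^2=|V_B^{1/2}\xi|^2+r^{-2}|u_B-\xi|^2,
\]
and a second use of the Poincar\'e inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
For $p\geq2$ the inequality follows from the identity $\int\la L^{1/2}u,f\ra=\int\la\D u,\RS f\ra$ and the boundedness of $\RS$ on $L^{p'}$.

Let $1<p<2$, $h=|\D u|$ and $\tau>0$. The set $\Omega=\{Mh>\tau\}$ is open and bounded. Take a Whitney covering of $\Omega$ by balls $B_j$ of radius $r_j$. Thus the $B_j$ have bounded overlap, $2B_j\subset\Omega$, a fixed dilate of $B_j$ meets $\Omega^c$, and intersecting balls have comparable radii. Let $\eta_j\in C_c^\infty(B_j)$ be a non-negative partition of unity on $\Omega$ with $|\nabla\eta_j|\leq C/r_j$. Since $\fint_{2B_j}h\leq C\tau$, Lemma~\ref{lem-FP} provides vectors $\xi_j$ with $|\xi_j|\leq\|u\|_\infty$ and
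\[
\fint_{2B_j}|u-\xi_j|\leq C\tau r_j,\qquad\fint_{2B_j}|V^{1/2}\xi_j|^2\leq C\tau^2.
\]
If $B_i$ meets $B_j$, then $2B_i\cap2B_j$ contains a ball of comparable radius, and so $|\xi_i-\xi_j|\leq C\tau r_j$.

Put $b_j=\eta_j(u-\xi_j)$. We have $\|b_j\|_1+r_j\|\nabla b_j\|_1\leq C\tau r_j|B_j|$, so $b=\sum_jb_j$ converges in $W^{1,1}$. The function $g=u-b$ is bounded and has compact support. Almost everywhere outside $\Omega$ we have $\D g=\D u$. In $\Omega$ we have $g=\sum_j\eta_j\xi_j$, and on $B_i$,
\[
|\nabla g|=\Big|\sum_j(\xi_j-\xi_i)\nabla\eta_j\Big|\leq C\tau,\qquad|V^{1/2}g|^2\leq\sum_j\eta_j|V^{1/2}\xi_j|^2.
\]
Therefore $g\in\V$, and
\[
\|L^{1/2}g\|_2^2=\|\D g\|_2^2\leq\int_{\{h\leq\tau\}}h^2+C\tau^2|\Omega|.
\]
The function $b=u-g$ is also in $\V$, and it vanishes outside $\Omega$. By Lemma~\ref{lem-semi}(b) and the inclusion $2B_j\subset\Omega$,
\[
\int_{\Omega^c}|L^{1/2}b|\leq C\sum_j\frac{\|b_j\|_1}{r_j}\leq C\tau|\Omega|.
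\]
Chebyshev's inequality now gives
\[
|\{|L^{1/2}u|>\tau\}|\leq C|\{Mh>\tau\}|+\frac C{\tau^2}\int_{\{h\leq\tau\}}h^2.
\]
Multiplying by $\tau^{p-1}$ and integrating in $\tau$, we obtain $\|L^{1/2}u\|_p\leq C\|h\|_p$.
\end{proof}

\section{Second order Schr\"odinger Riesz transforms}\label{sec-second}

In this section $d\geq3$ and $V\in\B_q^*\cap\A$. By Lemma~\ref{lem-class}(a) we may assume that $q>d/2$. We use the critical radius of the least eigenvalue,
\[
\rho(x)=\sup\Big\{r>0:r^{2-d}\int_{B(x,r)}\lambda\leq1\Big\}.
\]
Since $\lambda\in RH_q$, the following facts from \cite[Sections 1 and 2]{Sh1} are available. We have $0<\rho<\infty$. The mean of $\lambda$ on $B(x,2\rho(x))$ is at most $C\rho(x)^{-2}$, and $\rho\simeq\rho(x)$ on this ball. The fundamental solution of $L_\lambda$ satisfies
\[
\Gamma(x,y)\leq C|x-y|^{2-d}\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{-3}.
\]
Letting $t\to\infty$ in \eqref{eq-duh} and summing over dyadic annuli, we find $\rho^{-2}|u|\leq CM(Lu)$ for $u\in C_c^\infty$. In particular,
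\begin{equation}\label{eq-rho}
\|\rho^{-2}u\|_p\leq C\|Lu\|_p,\qquad1<p<\infty.
\end{equation}

For the induction we need a substitute for Lemma~\ref{lem-class}(b). It is obtained by adding a scalar term to the compression.

\begin{lem}\label{lem-W}
Let $m\geq2$, let $e$ be a unit vector, and let $P$ be the orthogonal projection onto $e^\perp$. Put $w=|Ve|$. Then the potential $W=PVP+wI$ on $e^\perp$ belongs to $\B_q^*\cap\A$, with constants independent of $e$.
\end{lem}

\begin{proof}
By \eqref{eq-Bstar}, $(\fint_Bw^q)^{1/q}\leq C|V_Be|\leq Cw_B$, so $w\in RH_q$. Condition \eqref{eq-Ainf} for $W$ follows from the one for $PVP$ and from \eqref{eq-small} with $\beta=\delta/2$. If $\xi\in e^\perp$, then $|V_B\xi|\leq|PV_B\xi|+w_B|\xi|$. Consequently
\[
\Big(\fint_B|W\xi|^q\Big)^{1/q}\leq C\big(|V_B\xi|+w_B|\xi|\big)\leq C\big(|PV_B\xi|+w_B|\xi|\big)\leq C|W_B\xi|.
\]
The last step holds because $PV_BP\geq0$.
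\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Since $Vu=Lu+\Delta u$, it is enough to estimate $\nabla^2u$. We again use induction on $m$, the component $U'$ below being absent when $m=1$.

Let $B=B(x,r)$ with $r=\rho(x)$. We claim that, for $U\in C_c^\infty(2B;\CC^m)$,
\begin{equation}\label{eq-crit}
\|\nabla^2U\|_p\leq C\|LU\|_p+Cr^{-2}\|U\|_p.
\end{equation}
Choose a unit eigenvector $e$ of $V_{2B}$ for its least eigenvalue, and let $P$, $w$ and $W$ be as in Lemma~\ref{lem-W}. Writing $U=\Phi e+U'$ with $U'=PU$, we have
\[
-\Delta\Phi=\la LU,e\ra-\la U,Ve\ra,\qquad(-\Delta+W)U'=PLU+wU'-\Phi PVe.
\]
Both right hand sides are bounded by $|LU|+2w|U|$. Apply the Calder\'on--Zygmund inequality to $\Phi$, and the induction hypothesis to $U'$ and $W$. This gives
\begin{equation}\label{eq-wU}
\|\nabla^2U\|_p\leq C\|LU\|_p+C\|wU\|_p.
\end{equation}

By the choice of $e$ and Lemma~\ref{lem-class}(c),
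\[
\Big(\fint_{2B}w^q\Big)^{1/q}\leq C|V_{2B}e|=C\mu(V_{2B})\leq Cr^{-2}.
\]
Define $s\leq\infty$ by $1/s=1/p-1/q$. Since $1/q<2/d$, the embedding of $W^{2,p}$ into $L^s$ on a ball is compact. H\"older's inequality and scaling therefore give, for every $\eps>0$,
\[
\|wU\|_p\leq\eps\|\nabla^2U\|_p+C_\eps r^{-2}\|U\|_p.
\]
Taking $\eps$ small in \eqref{eq-wU} proves \eqref{eq-crit}.

Now cover $\RR^d$ by balls $B_j=B(x_j,r_j)$, with $r_j=\rho(x_j)$, such that the balls $2B_j$ have bounded overlap (see \cite{DZ}). Apply \eqref{eq-crit} to $U=\eta_ju$, where $\eta_j\in C_c^\infty(2B_j)$ equals $1$ on $B_j$ and $|\nabla^k\eta_j|\leq Cr_j^{-k}$ for $k\leq2$. The commutator of $L$ with $\eta_j$ is bounded by $Cr_j^{-1}|\nabla u|+Cr_j^{-2}|u|$. We estimate $r_j^{-1}\|\nabla u\|_{L^p(2B_j)}$ by the usual interpolation inequality, and get
\[
\|\nabla^2u\|_{L^p(B_j)}\leq C\|Lu\|_{L^p(2B_j)}+\eps\|\nabla^2u\|_{L^p(2B_j)}+C_\eps\|\rho^{-2}u\|_{L^p(2B_j)}.
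\]
Sum the $p$-th powers over $j$, absorb the middle term by taking $\eps$ small, and use \eqref{eq-rho}.
\end{proof}

\section{A digression on the hypotheses}\label{sec-dig}

We do not claim that our conditions are necessary for an individual potential. We show instead that the range in Theorem~\ref{thm-1} cannot be enlarged, that $\B_q^*$ cannot be replaced by $\B_q$ in Theorem~\ref{thm-3}, and that $\A$ cannot be omitted from Theorem~\ref{thm-1}. All the examples have $m=2$.

The first two come from one construction, in which the coupling term is built from the test functions. Write $x=(t,x')$ with $t=x_1$, let $\Lambda(t)=1+t^2$, and let $v(t)\geq1$ be a weight to be chosen. For $k=4,8,12,\dots$ we shall choose real functions $f_k\in C_c^\infty(k-\frac12,k+\frac12)$. We then put
\[
c=\sum_k(f_k''-\Lambda f_k),\qquad V(x)=\begin{pmatrix}\Lambda(t)&c(t)\\ c(t)&v(t)\end{pmatrix}.
\]
If $v\in RH_q$ and $c^2\leq\Lambda v/4$, then \eqref{eq-diag} holds with $D=\diag(\Lambda,v)$, so $V\in\B_q\cap\A$.

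Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and a non-zero $\eta\in C_c^\infty(\RR^{d-1})$, with $\eta=1$ if $d=1$. Set $\chi_k(t)=\chi(t-k)$ and
\[
u_k(x)=\eta(x')\big(f_k(t),\chi_k(t)\big).
\]
By the definition of $c$, the large terms in the first equation cancel, and
\begin{equation}\label{eq-Luk}
Lu_k=\big(-f_k\Delta\eta,\ \eta\,(cf_k+v\chi_k-\chi_k'')-\chi_k\Delta\eta\big).
\end{equation}

\begin{prop}\label{prop-range}
Let $d\geq1$, $1<q<\infty$ and $2q<p<\infty$. There is $V\in\B_q\cap\A$ for which neither $\nabla L^{-1/2}$ nor $V^{1/2}L^{-1/2}$ is bounded on $L^p$.
\end{prop}

\begin{proof}
Choose $2/p<\gamma<1/q$ and $v(t)=\dist(t,\mathbb Z)^{-\gamma}$, which is in $RH_q$. For a non-zero real $\psi\in C_c^\infty(-1,1)$, let
\[
f_k(t)=\eps k^{\gamma/2-1}\psi(k(t-k)).
\]
On the support of $f_k$ we have $v\geq k^\gamma$, $\Lambda\simeq k^2$ and $|c|\leq C\eps k^{1+\gamma/2}$. Hence $c^2\leq\Lambda v/4$ for small $\eps$, and $|cf_k|\leq Cv$.

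By \eqref{eq-Luk}, $|Lu_k|\leq Cv$, and $Lu_k$ is supported in a translate of a fixed compact set. So for $s\leq1$ the function $e^{s\Delta}|Lu_k|$ has $L^1$ norm at most $C$ and $L^\infty$ norm at most $Cs^{-\gamma/2}$. Since $\gamma<1$, inequality \eqref{eq-test} gives $\sup_k\|L^{1/2}u_k\|_p<\infty$. On the other hand,
\[
\|\nabla u_k\|_p\geq C^{-1}\eps k^{\gamma/2-1/p}\longrightarrow\infty,
\]
and $|V^{1/2}u_k|^2\geq\frac12v|\chi_k\eta|^2$, so that $V^{1/2}u_k\notin L^p$.
\end{proof}

Thus, unlike in the scalar case, no finite $q$ makes $\nabla L^{-1/2}$ bounded for all $p$. Next we take $v=1$. If $c$ is bounded and $c^2\leq\Lambda/4$, then $V\in\B_\infty^*\cap\A$, and Theorem~\ref{thm-3} applies when $d\geq3$. An arbitrarily slow growth of $c$ can destroy its conclusion.

\begin{prop}\label{prop-second}
Let $d\geq1$, and let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a smooth $V\in\B_\infty\cap\A$ of the above form, with $v=1$ and $|c(t)|\leq\omega(|t|)$, such that for every $1\leq p\leq\infty$,
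\[
\sup_k\big(\|u_k\|_p+\|Lu_k\|_p\big)<\infty,\qquad\|\Delta u_k\|_p\to\infty,\qquad\|Vu_k\|_p\to\infty.
\]
\end{prop}

\begin{proof}
Let $a_k=\min\{k,\omega(k-1)\}$. For a non-zero real $\psi\in C_c^\infty(-\frac12,\frac12)$, take
\[
f_k(t)=\eps a_kk^{-2}\psi(t-k)\sin kt.
\]
On the support of $f_k$ we have $|c|\leq C\eps a_k$. For small $\eps$ this gives $|c(t)|\leq\omega(|t|)$ and $c^2\leq\Lambda/4$. Also $|cf_k|\leq C$, so $u_k$ and $Lu_k$ are uniformly bounded by \eqref{eq-Luk}, and their supports have bounded measure. Finally,
\[
f_k''=-\eps a_k\psi(t-k)\sin kt+O(1),
\]
and $a_k\to\infty$. Hence $\|\Delta u_k\|_p\to\infty$, and the same follows for $Vu_k=Lu_k+\Delta u_k$.
\end{proof}

The last example concerns polynomials. Non-negative scalar polynomials of bounded degree are uniformly in $RH_\infty$, so every polynomial matrix potential satisfies \eqref{eq-Bq} with $q=\infty$. Potentials with a rotating kernel were used in \cite{Da} and \cite{DI} to show that other scalar results fail for systems. Here the rotation produces an inverse square singularity in the limit of large coupling.

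\begin{prop}\label{prop-poly}
Let $d\geq2$ and $2<p<\infty$. There is a polynomial potential $V\in\B_\infty$, homogeneous of degree $4$, such that $\nabla L^{-1/2}$ is not bounded on $L^p$. If $d\geq3$, the same happens for the positive definite potential $I+x_3^2V$.
\end{prop}

\begin{proof}
Write $x_1+ix_2=re^{i\theta}$. Choose $0<\alpha<1$ with $(1-\alpha)p\geq2$, and set $\sigma=\alpha/2$ and $\kappa=\sqrt{1-\sigma^2}$. Define
\[
n=(\kappa,\sigma e^{2i\theta}),\qquad V=r^4(I-nn^*).
\]
Since $r^2n$ is a polynomial, so is $V$. Its kernel is spanned by the unit vector $n$. This line is not constant on any ball, so $V_B$ is positive definite.

Let $h=r^\alpha n$. For $r>0$ we have $\Delta h=r^{\alpha-2}(\alpha^2n+\partial_\theta^2n)$. Since $\la\partial_\theta^2n,n\ra=-4\sigma^2=-\alpha^2$, the vector $\Delta h$ is orthogonal to $n$. Take $\zeta(x)=\zeta_1(r)\zeta_2(x_3,\dots,x_d)$, smooth, compactly supported and equal to $1$ near the origin, with $\zeta_1=1$ near $0$. Put
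\[
u=\zeta h,\qquad f=u-2\nabla\zeta\cdot\nabla h-h\Delta\zeta,\qquad\V_\infty=\{\varphi\in H^1:V\varphi=0\}.
\]
Then $u\in\V_\infty$ and $f\in L_c^\infty$. Near the origin $|\nabla u|\geq\alpha r^{\alpha-1}$, so $\nabla u\notin L^p$. We claim that
\begin{equation}\label{eq-limit}
\int\la\nabla u,\nabla\varphi\ra+\int\la u,\varphi\ra=\int\la f,\varphi\ra\qquad\text{for all }\varphi\in\V_\infty.
\end{equation}
If $\varphi$ vanishes for small $r$, this follows by integrating by parts, because $\la\Delta h,\varphi\ra=0$. Every $\varphi\in\V_\infty$ is pointwise a multiple of $n$, so
\[
|\nabla\varphi|\geq r^{-1}|(I-nn^*)\partial_\theta\varphi|=2\kappa\sigma r^{-1}|\varphi|.
\]
Thus $\varphi/r\in L^2$, and cutting $\varphi$ off near $r=0$ approximates it in $H^1$. This proves \eqref{eq-limit}.

Suppose that the Riesz transform is bounded on $L^p$, and let $\tau>0$. For the first assertion, put
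\[
a_\tau=\tau,\qquad L_\tau=-\Delta+a_\tau V,\qquad u_\tau=(1+L_\tau)^{-1}f.
\]
For the second, put
\[
a_\tau=(x_3+\tau)^2,\qquad L_\tau=-\Delta+I+a_\tau V,\qquad u_\tau=L_\tau^{-1}f.
\]
By dilation in the first case and translation in the second, the $L^p$ norm of $\nabla L_\tau^{-1/2}$ does not depend on $\tau$. Lemma~\ref{lem-semi}(a) gives $\|u_\tau\|_p\leq\|f\|_p$, and hence $\|L_\tau u_\tau\|_p\leq2\|f\|_p$. So \eqref{eq-test} shows that $\nabla u_\tau$ is bounded in $L^p$.

In both cases
\[
\|u_\tau\|_{H^1}^2+\int a_\tau|V^{1/2}u_\tau|^2\leq\|f\|_2^2,
\]
and $u_\tau$ satisfies the identity \eqref{eq-limit} in place of $u$, since $V\varphi=0$ for $\varphi\in\V_\infty$. As $\tau\to\infty$, we have $a_\tau\to\infty$ locally uniformly. Therefore a subsequence of $u_\tau$ converges weakly in $H^1$ to an element of $\V_\infty$ that satisfies \eqref{eq-limit}. There is only one such element, namely $u$. It follows that $\nabla u\in L^p$, which is a contradiction.
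\end{proof}

\end{document}
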